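\documentclass[11pt]{article}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,tabularx}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\set}[1]{\{#1\}}
\newcommand{\ra}{\rightarrow}
\newcommand{\vio}{\mathit{vio}}
\newcommand{\agr}{\mathit{agr}}
\newcommand{\cost}{\mathit{cost}}
\newcommand{\pen}{\mathit{pen}}
\newcommand{\err}{\mathit{err}}
\newcommand{\on}{\mathit{on}}
\newcommand{\off}{\mathit{off}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\Soft}{\mathsf{Soft}}
\newcommand{\partitle}[1]{\medskip\par\noindent\textbf{#1.}\ }
\newcommand{\newcase}[2]{\medskip\par\noindent\textbf{Case #1:} \emph{#2}.\ }

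\title{Optimal Repairs for Soft Functional Dependencies:\\ A Complete Classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
If we pay for every tuple that we delete from a table, and also for every violation of a functional dependency (FD) that we leave in it, which tuples should we keep? This problem is known as soft repairing. Carmeli, Grohe, Kimelfeld, Livshits and Tibi (2021) solved it in polynomial time for two kinds of FD sets and asked for the boundary of tractability. The only known hardness was inherited from strict FDs, and sets as simple as $\set{A\ra B,\,A\ra C}$ remained unclassified. We classify every set of FDs over every schema. Two syntactic conditions determine whether soft repairing is solvable in polynomial time, is NP-hard but has a polynomial-time approximation scheme, or is NP-hard to approximate within some constant factor. The middle class, which contains the above set, has no counterpart for strict FDs. We also prove a dichotomy between polynomial time and NP-hardness for every fixed choice of the FD weights.
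\end{abstract}

\section{Introduction}\label{sec:intro}

Consider a table whose functional dependencies (FDs) are expected to hold usually, but not always. Each tuple has a weight that we pay if we delete it, and each FD has a weight that we pay for every remaining pair of tuples that violates it. \emph{Which subset of the table is the cheapest?} Finding this subset is the problem of \emph{soft repairing}, posed by Carmeli et al.~\cite{CGKLT21,CGKLT24}.

The problem joins two lines of research. In the theory of database repairs~\cite{ABC99}, constraints are strict, and a largest consistent subset of the table is called a \emph{cardinality repair}. This is soft repairing with unit tuple weights and prohibitive FD weights. In probabilistic models such as Markov logic~\cite{RD06}, soft keys~\cite{JRS08} and probabilistic unclean databases~\cite{DIKRR19}, each violation multiplies the probability of a possible world by a fixed factor. After taking logarithms, soft repairing is the search for a most probable world.

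For strict FDs, the complexity is settled: Livshits, Kimelfeld and Roy~\cite{LKR20} proved that finding a cardinality repair is, for each FD set, either polynomial or APX-complete. For soft FDs, Carmeli et al.\ gave algorithms for a single FD and for a bipartite matching constraint, with some generalizations. They also observed that the problem is hard if some subset of the FDs is hard under the strict semantics. They left open what happens between these bounds. One obstacle is that logical equivalence no longer preserves the problem. For example, their results cover $\set{A\ra BC}$ but not $\set{A\ra B,\,A\ra C}$, and they cover $\set{A\ra B,\,B\ra A}$ only if the table has no third attribute.

We resolve this problem for all FD sets. Each FD set has a polynomial-time algorithm, or is NP-hard with a polynomial-time approximation scheme (PTAS), or has no PTAS unless $\mathrm{P}=\mathrm{NP}$. The class can be read off the inclusions among the attribute sets of the FDs. We also determine the complexity of exact optimization when the FD weights are fixed, in which case it can depend on their numerical values.

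Our hardness proof adapts the method by which Kimelfeld and Livshits~\cite{KL26} recently classified a different problem, optimal \emph{update} repairs for strict unary FDs. They make an extremal choice in a partial order to isolate one of a few hard configurations, and they neutralize everything outside it with constant and fresh values. Their order is implication between single attributes. We show that the method works for soft FDs of any arity when it is applied to a signed family of attribute \emph{sets}, ordered by inclusion.

\section{Preliminaries}\label{sec:prelim}

We first fix the terminology.

\paragraph{Relations.}
A \emph{schema} $R$ is a finite nonempty set of attributes. An \emph{$R$-tuple} $t$ maps each $A\in R$ to a value $t[A]$ from a countably infinite domain, and $t[Z]$ is its restriction to $Z\subseteq R$. As in~\cite{CGKLT21}, a \emph{relation} $r$ over $R$ is a finite set of $R$-tuples. We write $AB$ for $\set{A,B}$.

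A \emph{$Z$-block} of $r$ is an equivalence class of the tuples of $r$ under agreement on $Z$. Blocks of different attribute sets are regarded as different objects, even if they have the same tuples. For $s\subseteq r$, the number of unordered pairs of distinct tuples of $s$ that agree on $Z$ is
\[
  \agr_Z(s)=\sum_{\text{$Z$-blocks $b$}}\binom{|s\cap b|}{2}.
\]
In particular, $\agr_R(s)=0$. If every tuple $t$ has a number $u_t$, then $u(s)$ stands for $\sum_{t\in s}u_t$.

\paragraph{Functional dependencies.}
An \emph{FD} over $R$ is an expression $\varphi=X\ra Y$ with $X,Y\subseteq R$. Its \emph{lhs} is $X$, which may be empty, and its \emph{span} is $X\cup Y$. It is a \emph{key} if its span is $R$. A \emph{violation} of $\varphi$ is an unordered pair of tuples that agree on $X$ and not on $Y$. Hence, the number of violations in $s$ is
\begin{equation}\label{eq:vio}
  \vio_\varphi(s)=\agr_X(s)-\agr_{X\cup Y}(s).
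\end{equation}
An FD with $Y\subseteq X$ is \emph{trivial} and has no violations. All FDs in this paper are nontrivial.

\paragraph{Families of attribute sets.}
Two sets are \emph{comparable} if one contains the other. A family $\F$ of subsets of $R$ is \emph{narrow} if it has no three pairwise incomparable members.

\begin{definition}[Trunk and crown]
Starting with $\F$, remove a member that is contained in all remaining members, and repeat as long as there is one. The removed members form the \emph{trunk} of $\F$, and the others form its \emph{crown}.
\end{definition}

For example, $\set{\emptyset,A,AB,AC,ABC}$ has the trunk $\set{\emptyset,A}$ and the crown $\set{AB,AC,ABC}$. The following facts are immediate from the definition.

\begin{observation}\label{obs:trunk}
Let $\F$ be a family of subsets of $R$.
\begin{enumerate}
\item The trunk is a chain, and each of its members is strictly contained in each member of the crown.
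\item The crown is empty or has at least two minimal members.
\item If $\G\subseteq\F$, then every member of $\G$ in the trunk of $\F$ is in the trunk of $\G$.
\end{enumerate}
\end{observation}

\section{Optimal Soft Repairs}\label{sec:soft}

We now define the problem, recall what is known about it, and state our results.

\subsection{Problem Definition}

Let $\Delta$ be a set of FDs over $R$, and let $r$ be a relation over $R$. Every tuple $t\in r$ has a weight $w_t$, and every $\varphi\in\Delta$ has a weight $w_\varphi$. Weights are nonnegative rationals, written in binary. The \emph{cost} of $s\subseteq r$ is
\[
  \cost(s)=w(r\setminus s)+\sum_{\varphi\in\Delta}w_\varphi\,\vio_\varphi(s).
\]
Following Carmeli et al.~\cite{CGKLT21}, we fix $R$ and $\Delta$, and we take all weights to be part of the input.

\medskip\noindent
\fbox{\begin{tabularx}{\dimexpr\linewidth-2\fboxsep-2\fboxrule\relax}{rX}
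\textbf{Problem:} & \emph{Soft repairing for $(R,\Delta)$}\\\hline
\textbf{Input:} & A relation $r$ over $R$, and weights for the tuples and the FDs.\\
\textbf{Goal:} & Find a subset $s\subseteq r$ of minimum cost.
\end{tabularx}}
\medskip

A \emph{$\rho$-approximation} returns a subset whose cost is at most $\rho$ times the minimum. A PTAS gives a polynomial-time $(1+\varepsilon)$-approximation for every fixed $\varepsilon>0$.

\paragraph{Signatures.}
By~\eqref{eq:vio}, the weighted FDs affect the cost only through one coefficient for each attribute set.

\begin{definition}[Signature]
A \emph{signature} over $R$ is a function $\alpha$ from the proper subsets of $R$ to $\mathbb{Q}$ such that $\sum_{Z\subseteq S}\alpha(Z)\ge0$ for every $S\subsetneq R$. A set $Z$ is \emph{positive} if $\alpha(Z)>0$ and \emph{negative} if $\alpha(Z)<0$. The positive and negative sets form the \emph{support} of $\alpha$. The \emph{penalty} of a relation $s$ is
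\[
  \pen_\alpha(s)=\sum_{Z\subsetneq R}\alpha(Z)\,\agr_Z(s).
\]
\end{definition}

Two tuples that agree precisely on $S$ contribute $\sum_{Z\subseteq S}\alpha(Z)$ to the penalty. So the condition in the definition says that every two-tuple relation has a nonnegative penalty, and it implies that deleting tuples never increases the penalty. We write $\Soft(\alpha)$ for the problem of minimizing the cost $w(r\setminus s)+\pen_\alpha(s)$, given $r$ and nonnegative tuple weights.

The \emph{signature of a weighted FD set} $\Delta$ is given by
\[
  \alpha(Z)=\sum_{\varphi\in\Delta\text{ with lhs }Z}w_\varphi\;-\sum_{\varphi\in\Delta\text{ with span }Z}w_\varphi .
\]
By~\eqref{eq:vio}, we have $\pen_\alpha(s)=\sum_\varphi w_\varphi\vio_\varphi(s)\ge0$. Thus $\alpha$ is a signature, and $\Soft(\alpha)$ is soft repairing for $(R,\Delta)$ with the FD weights fixed.

\subsection{State of Affairs}

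\paragraph{Tractable cases.}
De Sa et al.~\cite{DIKRR19} solved the case of a single key. Carmeli et al.~\cite{CGKLT21} gave a dynamic program for any single FD, and extended it to the FD sets that can be emptied by a certain attribute-elimination procedure. They also used minimum-cost flow to handle two keys whose left-hand sides together cover the schema. See~\cite{CGKLT24} for the journal version of this work.

\paragraph{Intractable cases and approximation.}
Setting some FD weights to zero and making the others prohibitive shows that soft repairing is APX-hard whenever a subset of $\Delta$ is on the hard side of the dichotomy of Livshits et al.~\cite{LKR20}. On the other hand, every FD set has a polynomial-time $3$-approximation. Both facts are from~\cite{CGKLT21}.

\paragraph{Open cases.}
Carmeli et al.\ ask whether their algorithms cover all tractable cases. As far as we know, no FD set has been proved hard other than by the argument above, and no approximation scheme has been given for an FD set that lacks an exact algorithm. A concrete open case from their running example is
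$\set{\mathsf{Flight}\ra\mathsf{Airline},\ \mathsf{Flight}\ \mathsf{Date}\ra\mathsf{Destination}}$~\cite[Example~8]{CGKLT21}, which has the form $\set{A\ra B,\,AC\ra D}$.

\subsection{Main Results}

Let $\LL(\Delta)$ be the family of the left-hand sides of $\Delta$. Let $\F(\Delta)$ consist of $\LL(\Delta)$ and the spans of the FDs of $\Delta$ that are not keys.

\begin{definition}[Layering]\label{def:layered}
\leavevmode
\begin{itemize}
\item $\Delta$ is \emph{span-layered} if $\F(\Delta)$ is narrow and its trunk contains the span of every non-key FD.
\item $\Delta$ is \emph{lhs-layered} if $\LL(\Delta)$ is narrow and its trunk contains the lhs of every non-key FD.
\item A signature is \emph{layered} if its support is narrow and the trunk of the support contains every negative set.
\end{itemize}
\end{definition}

By parts 1 and 3 of Observation~\ref{obs:trunk}, a span-layered FD set is lhs-layered. Hence, exactly one case of the next theorem applies to each FD set.

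\begin{theorem}\label{thm:main}
Let $\Delta$ be a set of nontrivial FDs over a schema $R$.
\begin{enumerate}
\item If $\Delta$ is span-layered, then soft repairing for $(R,\Delta)$ is solvable in polynomial time.
\item If $\Delta$ is lhs-layered but not span-layered, then the problem is NP-hard and has a PTAS.
\item If $\Delta$ is not lhs-layered, then for some $\varepsilon>0$ the problem has no polynomial-time $(1+\varepsilon)$-approximation, unless $\mathrm{P}=\mathrm{NP}$.
\end{enumerate}
\end{theorem}

Table~\ref{tab:examples} gives examples. In each of its last four rows, every subset of the FDs is tractable under the strict semantics, so the earlier hardness argument does not apply.

\begin{table}[t]
\centering
\begin{tabular}{lll}
\toprule
FD set & Schema & Complexity\\
\midrule
$A\ra BC$ & $ABC$ & polynomial~\cite{DIKRR19}\\
$A\ra B,\ B\ra A$ & $AB$ & polynomial~\cite{CGKLT21}\\
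$\emptyset\ra A,\ AB\ra CD,\ AC\ra BD$ & $ABCD$ & polynomial\\
$A\ra B,\ A\ra C$ & $ABC$ & NP-hard, PTAS\\
$\emptyset\ra A,\ B\ra C$ & $ABC$ & NP-hard, PTAS\\
$A\ra B,\ AC\ra D$ & $ABCD$ or larger & NP-hard, PTAS\\
$A\ra B,\ B\ra A$ & $ABC$ & no PTAS unless $\mathrm{P}=\mathrm{NP}$\\
\bottomrule
\end{tabular}
\caption{Some instances of Theorem~\ref{thm:main}.}
\label{tab:examples}
\end{table}

\begin{remark}
Allowing duplicate tuples amounts to adding an attribute that no FD mentions. Then no FD is a key, and the conditions simplify. Span-layered means that the left-hand sides and the spans together form a chain, and lhs-layered means that the left-hand sides form a chain.
\end{remark}

The boundary of exact tractability in Theorem~\ref{thm:main} comes from a finer result, which treats each choice of FD weights separately.

\begin{theorem}\label{thm:fixed}
Let $\alpha$ be a signature. If $\alpha$ is layered, then $\Soft(\alpha)$ is solvable in polynomial time. Otherwise, it is NP-hard.
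\end{theorem}

For example, give the FDs $A\ra B$, $B\ra A$ and $AB\ra C$ over $ABC$ fixed positive weights $w_1$, $w_2$ and $w_3$. Then $\alpha(A)=w_1$, $\alpha(B)=w_2$ and $\alpha(AB)=w_3-w_1-w_2$, and the trunk is empty. The problem is polynomial if $w_3\ge w_1+w_2$, and NP-hard if $w_3<w_1+w_2$.

\subsection{Proof Strategy}

Section~\ref{sec:algorithms} gives the algorithms. The exact algorithm combines the two techniques of Carmeli et al.: dynamic programming for the trunk and flow for the crown. The PTAS adds a small error term to the cost, which turns its concave part into a linear one once a constant number of block sizes are guessed.

The hardness proof has the two steps of Kimelfeld and Livshits~\cite{KL26}. In Section~\ref{sec:cores}, we prove hardness for six types of signatures over at most four attributes. These proofs use only the signs of the coefficients. In Section~\ref{sec:general}, we show that a signature inherits the hardness of every signature that it \emph{induces}, and that every signature that is not layered induces one of the six types.

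\section{Algorithms for Layered Dependencies}\label{sec:algorithms}

In this section, $r$ is a nonempty relation with $n$ tuples. The \emph{profile} of a function $f$ on the subsets of $b\subseteq r$ lists, for each $k\in\set{0,\dots,|b|}$, the minimum of $f$ over the subsets of size $k$, along with a subset that attains it.

Suppose that $b$ is partitioned into $b_1,\dots,b_m$ and that $f(s)=\sum_j f_j(s\cap b_j)$. Then the profile of $f$ can be computed in polynomial time from those of the $f_j$: add one part at a time, and try all ways to divide $k$ between the new part and the previous ones. We call this \emph{merging} the profiles.

\subsection{An Exact Algorithm}

The first lemma is the standard encoding of convex costs on two laminar families as a flow. Closely related networks appear in~\cite{CGKLT21,CZ12}.

\begin{lemma}\label{lem:flow}
Let $\G$ be a narrow family of subsets of $R$. Given a relation $r$, rationals $\beta_Z\ge0$ for $Z\in\G$, and arbitrary rationals $u_t$ for $t\in r$, the profile of
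$u(s)+\sum_{Z\in\G}\beta_Z\,\agr_Z(s)$
can be computed in polynomial time.
\end{lemma}

\begin{proof}
By Dilworth's theorem~\cite{Dil50}, $\G$ is a disjoint union of two chains, possibly empty. For each chain, build a tree that has a root, which represents $r$, and a node for every block of every set in the chain. The parent of a $Z$-block is the block of the preceding set that contains it, or the root if $Z$ is first in the chain. Direct the first tree away from its root, the source, and the second tree toward its root, the sink.

Replace the arc between a $Z$-block $b$ and its parent by $|b|$ parallel arcs with the costs $0,\beta_Z,\dots,(|b|-1)\beta_Z$. For every tuple $t$, add an arc of cost $u_t$ from the deepest node of the first tree that contains $t$ to the deepest node of the second tree that contains $t$. All capacities are $1$.

An integral flow of value $k$ uses the arcs of a set $s$ of $k$ tuples, and every such set arises from a flow. The flow sends $|s\cap b|$ units between a $Z$-block $b$ and its parent. Since $\beta_Z\ge0$, the cheapest way to do so costs $\beta_Z\binom{|s\cap b|}{2}$. Hence, a minimum-cost integral flow of value $k$ gives the $k$th entry of the profile. The network is acyclic, and such a flow can be found in polynomial time~\cite{AMO93}.
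\end{proof}

\begin{proposition}\label{prop:exact}
For a fixed schema, $\Soft(\alpha)$ is solvable in polynomial time for layered signatures $\alpha$, even if $\alpha$ is part of the input.
\end{proposition}

\begin{proof}
Let $Z_1\subsetneq\dots\subsetneq Z_h$ be the trunk of the support, let $\G$ be the crown, and let $Z_0=\emptyset$. For $0\le i\le h$, define
\[
  f_i(s)=-w(s)+\sum_{j>i}\alpha(Z_j)\,\agr_{Z_j}(s)+\sum_{Z\in\G}\alpha(Z)\,\agr_Z(s).
\]
We compute the profile of $f_i$ on every $Z_i$-block, for $i=h,\dots,0$. For $i=h$, Lemma~\ref{lem:flow} applies, since $\G$ is narrow and its members are positive. Now let $i\ge1$, and let $b$ be a $Z_{i-1}$-block that consists of the $Z_i$-blocks $b_1,\dots,b_m$. Every attribute set that occurs in $f_{i-1}$ contains $Z_i$. So, for $s\subseteq b$,
\[
  f_{i-1}(s)=\sum_{j=1}^m\Bigl(f_i(s\cap b_j)+\alpha(Z_i)\binom{|s\cap b_j|}{2}\Bigr).
\]
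The profile of the $j$th summand is obtained directly from that of $f_i$ on $b_j$, and we merge these profiles. Finally, the only $Z_0$-block is $r$, and the cost of $s$ is $w(r)+f_0(s)$.
\end{proof}

\subsection{An Approximation Scheme}

Guessing a few quantities in order to linearize a quadratic objective is a familiar idea from dense optimization~\cite{AKK99}, where it gives an additive error. We need a multiplicative error, and so we charge the error of each FD to the violations of that same FD.

Fix an integer $p\ge1$. Let $\varphi=X\ra Y$, and let $b$ be an $X$-block of $r$. The \emph{subblocks} of $b$ are the $(X\cup Y)$-blocks contained in it. A \emph{guess} for $(\varphi,b)$ is a function $g$ from the subblocks of $b$ to $\set{0,\dots,n}$ that has at most $p$ nonzero values. There are at most $(n^2+1)^p$ guesses. For $s\subseteq r$, let
\[
  \err_\varphi(s)=\frac12\sum_{\text{$X$-blocks $b$}}\ \min_{g}\ \sum_{\text{subblocks $c$ of $b$}}\bigl(|s\cap c|-g(c)\bigr)^2,
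\]
where $g$ ranges over the guesses for $(\varphi,b)$. A block that is disjoint from $s$ contributes zero.

\begin{lemma}\label{lem:err}
For every $s\subseteq r$, we have $0\le\err_\varphi(s)\le\vio_\varphi(s)/(2p)$.
\end{lemma}

\begin{proof}
Fix an $X$-block $b$, and let $k_1\ge k_2\ge\cdots$ be the numbers $|s\cap c|$ for its subblocks $c$. Take the guess that is correct on the first $p$ subblocks (or on all of them, if there are fewer) and is zero on the rest. For $j>p$ we have $k_j\le(k_1+\dots+k_p)/p$. Therefore, the inner sum for this guess is
\[
  \sum_{j>p}k_j^2\;\le\;\frac1p\sum_{i\le p<j}k_ik_j\;\le\;\frac1p\,\vio_\varphi(s\cap b).
\]
Summing over the $X$-blocks proves the lemma.
\end{proof}

\begin{proposition}\label{prop:ptas}
If $\Delta$ is lhs-layered, then soft repairing for $(R,\Delta)$ has a PTAS.
\end{proposition}

\begin{proof}
Let $p=\lceil1/\varepsilon\rceil$. Let $X_1\subsetneq\dots\subsetneq X_h$ be the trunk of $\LL(\Delta)$, and let $X_0=\emptyset$. Let $\Delta_i$ consist of the FDs with the lhs $X_i$, for $1\le i\le h$, and let $\Delta_*$ consist of the other FDs. For $1\le i\le h+1$, define
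\[
  \Psi_i(s)=\sum_{j=i}^{h}\sum_{\varphi\in\Delta_j}w_\varphi\bigl(\vio_\varphi(s)+\err_\varphi(s)\bigr)+\sum_{\varphi\in\Delta_*}w_\varphi\,\vio_\varphi(s).
\]
By Lemma~\ref{lem:err},
\[
  \cost(s)\le w(r)-w(s)+\Psi_1(s)\le(1+\varepsilon)\,\cost(s).
\]
It therefore suffices to minimize $-w(s)+\Psi_1(s)$ exactly. We describe a recursive procedure that receives an index $i$, an $X_{i-1}$-block $b$, and rationals $u_t$ for $t\in b$. It returns the profile of $u(s)+\Psi_i(s)$ on $b$. The initial call is $(1,r,-w)$.

\partitle{The base case}
Let $i=h+1$. The FDs of $\Delta_*$ are keys, so $\vio_\varphi=\agr_X$ for each such FD $\varphi$ with the lhs $X$. Their left-hand sides form a narrow family. We apply Lemma~\ref{lem:flow} to the relation $b$.

\partitle{The recursive case}
Let $i\le h$. Every FD in $\Psi_i$ has an lhs that contains $X_i$, so $\Psi_i(s)=\sum_{b'}\Psi_i(s\cap b')$, where $b'$ ranges over the $X_i$-blocks in $b$. By merging, it suffices to compute the profile on one such block $b'$.

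Let $s\subseteq b'$ and $\varphi\in\Delta_i$. Write $c_\varphi(t)$ for the subblock that contains $t$. We have $\vio_\varphi(s)=\frac12|s|^2-\frac12\sum_c|s\cap c|^2$. Hence, for every guess $g$ for $(\varphi,b')$,
\begin{equation}\label{eq:linear}
  \vio_\varphi(s)+\frac12\sum_c\bigl(|s\cap c|-g(c)\bigr)^2
  =\frac12|s|^2+\frac12\sum_c g(c)^2-\sum_{t\in s}g(c_\varphi(t)).
\end{equation}
For a choice $\mathbf g=(g_\varphi)_{\varphi\in\Delta_i}$ of guesses, let $u^{\mathbf g}_t=u_t-\sum_{\varphi\in\Delta_i}w_\varphi\,g_\varphi(c_\varphi(t))$. Since the FD weights are nonnegative, \eqref{eq:linear} gives
\[
  u(s)+\Psi_i(s)=\min_{\mathbf g}\Bigl[\,u^{\mathbf g}(s)+\Psi_{i+1}(s)+\sum_{\varphi\in\Delta_i}\frac{w_\varphi}{2}\Bigl(|s|^2+\sum_c g_\varphi(c)^2\Bigr)\Bigr].
\]
The last sum depends only on $\mathbf g$ and $|s|$. So we make the call $(i+1,b',u^{\mathbf g})$ for every $\mathbf g$, add this sum to the entries of the returned profile, and keep the best entry for each size.

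\partitle{Running time}
A call with the index $i\le h$ makes at most $n(n^2+1)^{p|\Delta_i|}$ recursive calls, and $h\le|\Delta|$. The total number of calls is thus $(n+1)^{O(p|\Delta|)}$, and all numbers have polynomial length.
\end{proof}

\section{Case Analysis for Small Signatures}\label{sec:cores}

We turn to hardness. A \emph{core} is a signature $\gamma$ of one of the six types in Table~\ref{tab:cores}. The value $\gamma(\emptyset)$ is not restricted by the table, but it is nonnegative because $\gamma$ is a signature. In this section, we prove that every core is NP-hard.

\begin{table}[t]
\centering
\begin{tabular}{cllll}
\toprule
Type & Schema & Positive & Negative & Nonnegative\\
\midrule
I   & $ABC$  & $AB,\ AC,\ BC$ &          & $A,\ B,\ C$\\
II  & $AB$   &                & $A,\ B$  & \\
III & $AB$   & $B$            & $A$      & \\
IV  & $ABC$  & $A,\ BC$       & $AB$     & \\
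V   & $ABC$  & $A,\ B$        & $AB$     & \\
VI  & $ABCD$ & $A,\ B,\ AB$   & $ABC$    & \\
\bottomrule
\end{tabular}
\caption{The cores. Every nonempty proper subset of the schema that is not listed has the coefficient zero.}
\label{tab:cores}
\end{table}

\subsection{Prescribing the Sizes of Blocks}

Our reductions cannot choose the coefficients of $\gamma$, so they cannot make one constraint dominate another. They can choose the tuple weights, and we use these to complete the square in every block.

A \emph{prescription} for a relation $r$ assigns two integers $(\lambda_b,\mu_b)$ to every $Z$-block $b$, for every $Z$ in the support of $\gamma$. The \emph{deviation} of $s\subseteq r$ is
\[
  \Phi(s)=\sum_{Z}\ \sum_{\text{$Z$-blocks $b$}}\gamma(Z)\bigl(|s\cap b|-\lambda_b\bigr)\bigl(|s\cap b|-\mu_b\bigr),
\]
where $Z$ ranges over the support. We refer to the summand of $b$ as the \emph{term} of $b$.

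\begin{lemma}\label{lem:prescribe}
Let $\gamma$ be a signature. Given a relation $r$ and a prescription, one can compute in polynomial time nonnegative tuple weights and a number $K$ such that the minimum cost in $\Soft(\gamma)$ is
$K+\frac12\min_{s\subseteq r}\Phi(s)$.
If the prescribed integers are bounded in absolute value by a constant, then $K=O(|r|)$.
\end{lemma}

\begin{proof}
Let $b(Z,t)$ be the $Z$-block of the tuple $t$, and put
\[
  u_t=\frac12\sum_Z\gamma(Z)\bigl(\lambda_{b(Z,t)}+\mu_{b(Z,t)}-1\bigr),
  \qquad
  K_0=\frac12\sum_Z\ \sum_{\text{$Z$-blocks $b$}}\gamma(Z)\lambda_b\mu_b .
\]
The identity $(k-\lambda)(k-\mu)=2\binom k2-(\lambda+\mu-1)k+\lambda\mu$ gives
$\frac12\Phi(s)=\pen_\gamma(s)-u(s)+K_0$.
Set $w_t=\max(u_t,0)$ and $K=w(r)-K_0$. The cost of $s$ is then
\[
  w(r)-w(s)+\pen_\gamma(s)=K+\tfrac12\Phi(s)-\bigl(w(s)-u(s)\bigr).
\]
This is at most $K+\frac12\Phi(s)$, with equality if $s$ has no tuple with $u_t<0$. Such tuples have weight zero, and deleting them does not increase the penalty. Hence, some subset of minimum cost avoids them, which proves the formula for the minimum. The bound on $K$ follows from its definition.
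\end{proof}

We mostly use two kinds of prescriptions for a $Z$-block $b$.
\begin{itemize}
\item If $Z$ is positive, we can \emph{pin $b$ to $k$} by prescribing $(k,k)$. The term is $\gamma(Z)(|s\cap b|-k)^2$. It vanishes exactly when $s$ keeps $k$ tuples of $b$.
\item If $Z$ is negative, we can \emph{glue $b$} by prescribing $(0,|b|)$. The term is $|\gamma(Z)|\cdot|s\cap b|\cdot|b\setminus s|$. It vanishes exactly when $s$ keeps all of $b$ or none of it. Otherwise, we say that $s$ \emph{splits} $b$.
\end{itemize}
In both cases, the term is either zero or at least $|\gamma(Z)|$. An instruction to pin a $Z$-block is ignored if $\gamma(Z)=0$.

\subsection{Hardness of Types I and II}

\begin{proposition}\label{prop:type1}
$\Soft(\gamma)$ is NP-hard for every core $\gamma$ of type I.
\end{proposition}

\begin{proof}
It is NP-complete to decide whether a partially filled $n\times n$ array can be completed to a Latin square~\cite{Col84}. Given such an array, let $r$ consist of the triples $(i,j,k)\in\set{1,\dots,n}^3$ such that the cell $(i,j)$ is empty or holds the symbol $k$. The completions correspond to the subsets of $r$ in which each of the $n^2$ possible pairs occurs exactly once in each of the projections to $AB$, $AC$ and $BC$. If some pair is missing from one of these projections of $r$, then there is no completion, so we assume that none is missing.

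Pin the blocks of $AB$, $AC$ and $BC$ to $1$, the blocks of $A$, $B$ and $C$ to $n$, and the $\emptyset$-block to $n^2$. All terms are nonnegative. A completion makes all of them vanish. Conversely, a subset of deviation zero is a completion, because $AB$, $AC$ and $BC$ are positive. By Lemma~\ref{lem:prescribe}, a completion exists if and only if the minimum cost is $K$.
\end{proof}

\begin{proposition}\label{prop:type2}
$\Soft(\gamma)$ is NP-hard for every core $\gamma$ of type II.
\end{proposition}

\begin{proof}
We reduce from \textsc{Minimum Bisection}, which is NP-hard~\cite{GJS76}. We are given a graph with an even number $n\ge2$ of vertices and $m$ edges, and we seek the minimum number of edges that leave a set of $n/2$ vertices. Let $a=|\gamma(A)|$ and $a'=|\gamma(B)|$. Since $\gamma$ is a signature, $\gamma(\emptyset)\ge a>0$. Let $H=n+1+\lceil a'm/a\rceil$, so that $a(H-1)>a'm$.

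The relation $r$ has a tuple $(v,e)$ for every vertex $v$ and every edge $e$ incident to $v$. For every vertex $v$, we add tuples $(v,f)$, each with its own fresh value $f$, until the $A$-block of $v$ has $H$ tuples. Glue all $A$-blocks and $B$-blocks, and pin the $\emptyset$-block to $Hn/2$. All terms are nonnegative.

Suppose that $s$ is the union of the $A$-blocks of a set $U$ of $n/2$ vertices. Then the only nonzero terms belong to the $B$-blocks of the edges that leave $U$, and each of them equals $a'$. In particular, $\Phi(s)\le a'm$. Every other subset $s$ either splits an $A$-block, whose term is then at least $a(H-1)$, or has a size that differs from $Hn/2$ by at least $H$, in which case the term of the $\emptyset$-block is at least $aH^2$. Either way, $\Phi(s)>a'm$. Thus, the minimum deviation is $a'$ times the size of a minimum bisection, and Lemma~\ref{lem:prescribe} completes the reduction.
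\end{proof}

\subsection{Hardness of Types III--VI}

An instance of \emph{three-dimensional matching} (3DM) consists of disjoint sets $E_1$, $E_2$ and $E_3$ of $q$ elements each, and a set $T\subseteq E_1\times E_2\times E_3$ of triples. A \emph{matching} is a set of pairwise disjoint triples of $T$. It is \emph{perfect} if it has $q$ triples. Let $d(e)$ be the number of triples that contain the element $e$.

\begin{theorem}[Petrank~\cite{Pet94}]\label{thm:petrank}
There are constants $d_0$ and $\eta>0$ for which the following is NP-hard: given a 3DM instance with $d(e)\le d_0$ for all $e$, distinguish the case where it has a perfect matching from the case where every matching has at most $(1-\eta)q$ triples.
\end{theorem}

Two of the gadgets below have earlier sources. The gadget for type V trades one item of size two for two items of size one, as in a scheduling reduction of Lenstra, Shmoys and Tardos~\cite{LST90}. The gadget for type VI encodes a choice by two large competing groups of nearly equal size, as do the anchors that Kimelfeld and Livshits~\cite{KL26} use for $\set{A\ra B,\,B\ra A,\,B\ra C}$.

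\begin{proposition}\label{prop:type36}
Let $\gamma$ be a core of type III, IV, V or VI. Then $\Soft(\gamma)$ is NP-hard. If $\gamma(\emptyset)=0$, then it is NP-hard to approximate within $1+\varepsilon$ for some $\varepsilon>0$.
\end{proposition}

\begin{proof}
Take an instance as in Theorem~\ref{thm:petrank}. We may assume that $d(e)\ge1$ for all $e$, since otherwise there is no perfect matching. Let $\theta>0$ be the minimum of $|\gamma(Z)|$ over the support.

For each type, the relation $r$ is a disjoint union of \emph{gadgets} $G_\tau$, one for every $\tau\in T$. A gadget is partitioned into two sets $\on_\tau$ and $\off_\tau$, whose sizes $n_1$ and $n_0$ are constants that do not depend on $\tau$. We say that $\tau$ is \emph{on} in $s$ if $s\cap G_\tau=\on_\tau$, and \emph{off} if $s\cap G_\tau=\off_\tau$. We pin the $\emptyset$-block to $qn_1+(|T|-q)n_0$. Every other block of a set in the support is \emph{owned} by one triple or one element. Let $\Phi_\tau$ and $\Phi_e$ be the sums of the terms of the blocks owned by $\tau$ and $e$, respectively. We will ensure the following for all $s\subseteq r$.
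\begin{itemize}
\item[(G1)] Each $\Phi_\tau(s)$ and each $\Phi_e(s)$ is either zero or at least $\theta$.
\item[(G2)] $\Phi_\tau(s)=0$ if and only if $\tau$ is on or off.
\item[(G3)] If every triple that contains $e$ is on or off, then $\Phi_e(s)=0$ if and only if exactly one of them is on.
\end{itemize}
In the first three constructions, every block is pinned or glued, so (G1) is automatic.

\partitle{Construction for type III}
Let $\on_\tau=\set{(\tau,e)\mid e\in\tau}$ and $\off_\tau=\emptyset$. The triple $\tau$ owns its $A$-block, which we glue. The element $e$ owns its $B$-block, which we pin to $1$. Properties (G2) and (G3) are immediate.

\partitle{Construction for type IV}
Let $\on_\tau=\set{(\tau,1,e)\mid e\in\tau}$ and $\off_\tau=\set{(\tau,0,e)\mid e\in\tau}$. The triple $\tau$ owns the $A$-block $G_\tau$, which we pin to $3$, and the $AB$-blocks $\on_\tau$ and $\off_\tau$, which we glue. This gives (G2). The element $e$ owns the $BC$-blocks of $(1,e)$ and $(0,e)$, which we pin to $1$ and $d(e)-1$, respectively. This gives (G3).

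\partitle{Construction for type V}
For $\tau=(x,y,z)$, let
\[
  \on_\tau=\set{(\tau,y,1),(\tau,z,1)},\qquad \off_\tau=\set{(\tau,x,1),(\tau,x,2)}.
\]
The triple $\tau$ owns the $A$-block $G_\tau$, which we pin to $2$, and the three $AB$-blocks inside it, which we glue. The only two-element subsets of $G_\tau$ that do not split the $AB$-block $\off_\tau$ are $\on_\tau$ and $\off_\tau$, so (G2) holds. The element $e$ owns its $B$-block. We pin it to $2(d(e)-1)$ if $e\in E_1$, and to $1$ otherwise. If $j$ of the triples that contain $e$ are on and the rest are off, then $s$ keeps $2(d(e)-j)$ tuples of this block in the first case, and $j$ in the second. This gives (G3).

\partitle{Construction for type VI}
Let $a=\gamma(AB)$, $a'=|\gamma(ABC)|$ and $H=1+\lceil2a/a'\rceil$. Let $\delta_e=2$ if $e\in E_1$, and $\delta_e=1$ otherwise. For every $\tau\in T$ and $e\in\tau$, the gadget $G_\tau$ contains two \emph{groups}:
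\begin{itemize}
\item the \emph{light group} of the tuples $(\tau,e,0,i)$ with $1\le i\le H$;
\item the \emph{heavy group} of the tuples $(\tau,e,1,i)$ with $1\le i\le H+\delta_e$.
\end{itemize}
Each group is an $ABC$-block, and the two together form an $AB$-block. For $\tau=(x,y,z)$, the set $\on_\tau$ consists of the light group of $x$ and the heavy groups of $y$ and $z$. The set $\off_\tau$ consists of the other three groups.

The triple $\tau$ owns its six groups, its three $AB$-blocks and its $A$-block. We glue the groups, prescribe $(H,H+\delta_e)$ for the $AB$-block of $(\tau,e)$, and pin the $A$-block to $3H+2$. The element $e$ owns its $B$-block. We pin it to $Hd(e)+2(d(e)-1)$ if $e\in E_1$, and to $Hd(e)+1$ otherwise.

The term of an $AB$-block can be negative, so we add it to the terms of its two groups. If $s$ keeps $i$ light tuples and $j$ heavy tuples of $(\tau,e)$, then the sum is
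\begin{equation}\label{eq:cell}
  a\,(i+j-H)(i+j-H-\delta_e)\;+\;a'\bigl(i(H-i)+j(H+\delta_e-j)\bigr).
\end{equation}
The first summand is at least $-a$, since $\delta_e\le2$. If a group is split, then the second summand is at least $a'(H-1)\ge2a$, so \eqref{eq:cell} is at least $a$. If both groups are fully kept or both are fully deleted, then \eqref{eq:cell} equals $aH(H+\delta_e)\ge a$. If one group is fully kept and the other is fully deleted, then \eqref{eq:cell} is zero. As $a\ge\theta$, this proves (G1).

It also shows that $\Phi_\tau(s)=0$ if and only if $s\cap G_\tau$ consists of one whole group for each $e\in\tau$ and has $3H+2$ tuples. The latter holds exactly when the heavy group is chosen for $x$ alone, or for $y$ and $z$ alone. This is (G2). Property (G3) follows as for type V, with $Hd(e)$ added to each count.

\partitle{From a perfect matching to a subset}
Given a perfect matching, let $s$ be the subset in which its triples are on and all other triples are off. By (G2), (G3) and the prescription of the $\emptyset$-block, $\Phi(s)=0$. Deviations are nonnegative by (G1). So the minimum cost of the instance from Lemma~\ref{lem:prescribe} is $K$.

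\partitle{From a subset to a matching}
Let $s\subseteq r$ be arbitrary. By (G1), at most $\Phi(s)/\theta$ of the numbers $\Phi_\tau(s)$ and $\Phi_e(s)$ are nonzero. Call an element $e$ \emph{good} if $\Phi_e(s)=0$ and $\Phi_\tau(s)=0$ for every triple $\tau$ that contains $e$, and \emph{bad} otherwise. There are at most $3\Phi(s)/\theta$ bad elements. By (G2) and (G3), each good element lies in exactly one triple that is on.

The triples that are on and have only good elements therefore form a matching $M$. If $x\in E_1$ is not covered by $M$, then $x$ is bad or shares a triple with a bad element. Each bad element accounts for at most $d_0$ such elements $x$. Hence,
\[
  |M|\ge q-3d_0\,\Phi(s)/\theta .
\]
So, if every matching has at most $(1-\eta)q$ triples, then the minimum cost is at least $K+\eta'q$, where $\eta'=\theta\eta/(6d_0)$. This proves NP-hardness.

\partitle{The approximation gap}
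Suppose that $\gamma(\emptyset)=0$. Then the $\emptyset$-block has no prescription, and all prescribed integers are bounded by a constant. Since $|r|=O(q)$, Lemma~\ref{lem:prescribe} gives $K\le\kappa q$ for a constant $\kappa>0$. Let $0<\varepsilon<\eta'/\kappa$. If there is a perfect matching, then a $(1+\varepsilon)$-approximation returns a subset of cost at most $K+\varepsilon\kappa q<K+\eta'q$. It thus distinguishes the two cases of Theorem~\ref{thm:petrank}.
\end{proof}

\section{Generalization via Induced Cores}\label{sec:general}

It remains to pass from the cores to arbitrary signatures. For update repairs, Kimelfeld and Livshits~\cite{KL26} retain a convex set of attributes and fill each other column with a constant or with fresh values. We also allow a column to hold several attributes of the small instance at once. This gives a fact-wise reduction of the kind used for cardinality repairs~\cite{LKR20}. The additional task here is to track its effect on the coefficients, since different attribute sets may merge and their coefficients may cancel.

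\begin{definition}[Induced signature]
Let $\alpha$ be a signature over $R$, and let $Q$ be a schema. Choose a set $P_A\subsetneq R$, called a \emph{probe}, for every $A\in Q$. The \emph{trace} of $Z\subseteq R$ is
\[
  \sigma(Z)=\set{A\in Q\mid Z\not\subseteq P_A}.
\]
The probes \emph{induce} from $\alpha$ the function $\gamma$ on the proper subsets $J$ of $Q$ that is given by
\[
  \gamma(J)=\sum_{Z\subsetneq R\,:\,\sigma(Z)=J}\alpha(Z).
\]
\end{definition}

For example, $\set{A\ra B,\,A\ra C}$ over $ABC$ with unit weights has $\alpha(A)=2$ and $\alpha(AB)=\alpha(AC)=-1$. Take the two probes $AB$ and $AC$. The trace of $A$ is empty, and the traces of $AB$ and $AC$ are distinct singletons. So these probes induce a core of type II.

\begin{lemma}[Reduction from an induced signature]\label{lem:induce}
If $\gamma$ is induced from $\alpha$, then $\gamma$ is a signature, and there is a polynomial-time cost-preserving reduction from $\Soft(\gamma)$ to $\Soft(\alpha)$. The reduction depends only on the probes.
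\end{lemma}

\begin{proof}
Map a $Q$-tuple $t$ to the $R$-tuple $t^*$ whose value in $B\in R$ is the restriction $t[\sigma(\set B)]$, encoded as a single value. Thus, an attribute that lies in all probes gets a constant, and an attribute that lies in no probe gets a value that is unique to $t$.

We have $\sigma(Z)=\bigcup_{B\in Z}\sigma(\set B)$. Hence, $t_1^*$ and $t_2^*$ agree on $Z$ if and only if $t_1$ and $t_2$ agree on $\sigma(Z)$. The probes are proper subsets of $R$, so $\sigma(R)=Q$ and the map is injective. For a relation $s$ over $Q$ with the image $s^*$, it follows that $\agr_Z(s^*)=\agr_{\sigma(Z)}(s)$. This number is zero if $\sigma(Z)=Q$. Therefore,
\[
  \pen_\alpha(s^*)=\sum_{J\subsetneq Q}\gamma(J)\,\agr_J(s).
\]
Applied to relations with two tuples, this equality shows that $\gamma$ is a signature. Given an instance $r$ of $\Soft(\gamma)$, we output $r^*$ and give $t^*$ the weight of $t$. Then $s\mapsto s^*$ is a cost-preserving bijection between the subsets of $r$ and those of $r^*$.
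\end{proof}

We now choose the probes so that no cancellation occurs at any nonempty trace that matters.

\begin{lemma}[Existence of an induced core]\label{lem:exists}
Every signature that is not layered induces a core.
\end{lemma}

\begin{proof}
Let $\alpha$ be such a signature. We refer to the members of the crown of its support as \emph{crown sets}. All our probes will be crown sets. By Observation~\ref{obs:trunk}, the members of the trunk then have the empty trace. They affect only $\gamma(\emptyset)$, so we can disregard them. We can also disregard every set that is contained in no probe, since its trace is all of $Q$.

Call a crown set \emph{clean} if all crown sets contained in it, including itself, are positive. In each case below, we assume that the earlier cases do not apply.

\newcase{1}{There are three pairwise incomparable clean sets}
Use them as $P_A$, $P_B$ and $P_C$. Their traces are $BC$, $AC$ and $AB$, and every crown set that is contained in a probe is positive. So the induced signature is of type I.

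\newcase{2}{Some minimal crown set $N$ is negative}
By Observation~\ref{obs:trunk}, there is another minimal crown set $U$. Take $P_A=U$ and $P_B=N$. The only crown sets contained in a probe are $N$, with the trace $A$, and $U$, with the trace $B$. The induced signature is of type II if $U$ is negative, and of type III if $U$ is positive.

\medskip
Suppose that neither case applies. Then some crown set is negative. Otherwise, all crown sets would be clean, so the support would be narrow by the failure of Case~1, and $\alpha$ would be layered. Moreover, the minimal crown sets are clean by the failure of Case~2. Hence, there are exactly two of them, say $U$ and $V$.

Let $N$ be minimal among the negative crown sets, and let $\DD$ be the family of crown sets strictly contained in $N$. This family contains $U$ or $V$, and all its members are clean by the choice of $N$. Its maximal members are pairwise incomparable, so there are at most two of them.

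\newcase{3}{$\DD$ has two maximal members $M_1$ and $M_2$}
Take $P_A=M_2$, $P_B=M_1$ and $P_C=N$. The crown sets contained in a probe are $N$ and the members of $\DD$. The trace of $N$ is $AB$. Every member of $\DD$ is contained in $M_1$ or in $M_2$, so its trace is $\emptyset$, $A$ or $B$. The traces of $M_1$ and $M_2$ are $A$ and $B$, respectively. Since the members of $\DD$ are positive, the induced signature is of type V.

\newcase{4}{$\DD$ has a single maximal member $M$, and it contains only one of $U$ and $V$}
Say that $V\notin\DD$, so that $V\not\subseteq N$. Take $P_A=V$, $P_B=M$ and $P_C=N$. The only crown set contained in $V$ is $V$ itself. So the crown sets contained in a probe are $V$ with the trace $BC$, the set $N$ with the trace $AB$, and the members of $\DD$ with the trace $A$. The induced signature is of type IV.

\newcase{5}{$\DD$ has a single maximal member $M$, and it contains both $U$ and $V$}
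Then $M$ strictly contains both $U$ and $V$. Take $P_A=V$, $P_B=U$, $P_C=M$ and $P_D=N$. The crown sets contained in a probe are $N$ and the members of $\DD$. The traces of $U$, $V$ and $N$ are $A$, $B$ and $ABC$, respectively. All other members of $\DD$, among them $M$, have the trace $AB$. The induced signature is of type VI.
\end{proof}

We can now prove the two theorems.

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
The algorithm is given by Proposition~\ref{prop:exact}. If $\alpha$ is not layered, then it induces a core $\gamma$ by Lemma~\ref{lem:exists}. The problem $\Soft(\gamma)$ is NP-hard by Propositions~\ref{prop:type1}, \ref{prop:type2} and~\ref{prop:type36}, and it reduces to $\Soft(\alpha)$ by Lemma~\ref{lem:induce}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We prove the three parts in order.

\partitle{Part 1}
Let $\Delta$ be span-layered, and let $\alpha$ be its signature under the input weights. The support of $\alpha$ is a subfamily of $\F(\Delta)$, so it is narrow. A negative set is the span of a non-key FD. It therefore lies in the trunk of $\F(\Delta)$ and, by Observation~\ref{obs:trunk}, in the trunk of the support. Hence, $\alpha$ is layered, and Proposition~\ref{prop:exact} applies.

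\partitle{Part 2}
The PTAS is given by Proposition~\ref{prop:ptas}. For hardness, list the FDs as $\varphi_1,\dots,\varphi_m$. If the span of some non-key FD lies in the crown of $\F(\Delta)$, then put such an FD last. Give $\varphi_i$ the weight $2^i$, and let $\alpha$ be the resulting signature.

The lhs of a nontrivial FD differs from its span. So, for every $Z\in\F(\Delta)$, the number $\alpha(Z)$ is a nonempty signed sum of distinct powers of two, and it has the sign of its largest power. In particular, the support of $\alpha$ is $\F(\Delta)$. Since $\Delta$ is not span-layered, either this support is not narrow, or the span of $\varphi_m$ is a negative member of its crown. Thus $\alpha$ is not layered, and Theorem~\ref{thm:fixed} applies.

\partitle{Part 3}
Suppose that $\Delta$ is not lhs-layered. We select two or three FDs and give all others the weight zero. Again, each case assumes that the earlier ones do not apply.

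\newcase{(a)}{Two FDs, not both keys, have incomparable left-hand sides $U$ and $V$}
Give both FDs the weight $1$. Neither $U$ nor $V$ is the span of one of them. So the support consists of the positive sets $U$ and $V$ and of one or two negative spans. Its minimal members are $U$ and $V$, and its trunk is empty. In the proof of Lemma~\ref{lem:exists}, Cases~1 and~2 do not apply, and $\DD\subseteq\set{U,V}$. Hence, Case~3 or Case~4 applies, and both $U$ and $V$ are probes. No member of the support is contained in both of them, so the induced core has $\gamma(\emptyset)=0$. This core is of type V or IV, and the claim follows from Proposition~\ref{prop:type36} and Lemma~\ref{lem:induce}.

\newcase{(b)}{The lhs $M$ of some non-key FD $\varphi$ lies in the crown of $\LL(\Delta)$}
Let $U$ and $V$ be distinct minimal members of this crown. As Case~(a) fails, the FDs with these left-hand sides are keys, and $M$ is comparable with both $U$ and $V$. So $M$ equals neither of them, and by their minimality it strictly contains both. Give the weight $1$ to $\varphi$, to one key with the lhs $U$, and to one key with the lhs $V$. The support consists of the positive sets $U$, $V$ and $M$ and the negative span $N$ of $\varphi$. The probes of Case~5 induce a core of type VI with $\gamma(\emptyset)=0$, and we conclude as before.

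\newcase{(c)}{$\LL(\Delta)$ is not narrow}
Take three FDs with pairwise incomparable left-hand sides. They are keys, as Case~(a) fails. Give them a common weight $W$, and use their left-hand sides as probes. The induced signature is that of
$\Gamma=\set{AB\ra C,\ AC\ra B,\ BC\ra A}$
over $ABC$, with all FD weights equal to $W$. Livshits et al.~\cite{LKR20} proved that it is APX-complete to delete the fewest tuples from a duplicate-free relation so that it satisfies $\Gamma$. Given an instance $r$ of that problem, use unit tuple weights and $W=2|r|+1$. The empty subset costs $|r|$, so every subset whose cost is at most twice the minimum satisfies $\Gamma$. The cost of such a subset is the number of deleted tuples. The reduction of Lemma~\ref{lem:induce} does not depend on $W$. Hence, for $\varepsilon\le1$, a $(1+\varepsilon)$-approximation for $(R,\Delta)$ gives one for the deletion problem, and the claim follows.

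\medskip
By Definition~\ref{def:layered}, one of these three cases applies, which completes the proof.
\end{proof}

\begin{remark}
In the reductions of Section~\ref{sec:cores}, the prescribed integers are polynomially bounded. All costs are therefore polynomially bounded multiples of a fixed rational. Consequently, the PTAS in part~2 of Theorem~\ref{thm:main} cannot be made to run in time polynomial in $1/\varepsilon$ as well, unless $\mathrm{P}=\mathrm{NP}$.
\end{remark}

\section{Conclusions}\label{sec:conclusions}

We have classified soft repairing for all schemas and all FD sets. Assuming $\mathrm{P}\neq\mathrm{NP}$, the problem is polynomial exactly for the span-layered sets, and it has a PTAS exactly for the lhs-layered sets. When the FD weights are fixed, it is polynomial exactly when their signature is layered.

Our lower bounds use the tuple weights that are part of the problem's definition, and this cannot be avoided in general. Consider $\set{A\ra BCD,\ B\ra ACD,\ AB\ra C}$ over $ABCD$, which falls in part~3 of Theorem~\ref{thm:main}. If all tuples have the same weight, then the best way to keep $k$ tuples of an $AB$-block is to fill its $ABC$-blocks from the largest to the smallest. The resulting number of violations of $AB\ra C$ is convex in $k$, so a network as in Lemma~\ref{lem:flow} finds an optimal subset. In this respect, soft repairs differ from cardinality repairs~\cite{LKR20} and from update repairs for unary FDs~\cite{KL26}, where weights do not move the boundary.

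Three questions remain. The first is the classification for uniform tuple weights. The second is which NP-hard signatures have a PTAS when the FD weights are fixed. The third is the best constant approximation ratio for each FD set that is not lhs-layered.

\end{document}
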